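\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\oN}{\operatorname{N}}
\newcommand{\pr}{\operatorname{pr}}

\title[Isomorphisms of Hilbert schemes of points]{The isomorphism problem for Hilbert schemes of points on surfaces}
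\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth projective surface $S$ which is not a K3 surface is determined by its Hilbert scheme $S^{[n]}$ of $n$ points, for any $n\geq2$ and in any characteristic different from $2$. If $S$ is not abelian either, we show that every isomorphism $S^{[n]}\to T^{[n]}$ descends to the symmetric products, where it restricts to an isomorphism $S\to T$ along the most singular loci. Both exceptions are necessary. It follows that all automorphisms of $S^{[n]}$ are natural when $S$ is a rational or an Enriques surface, except for the Hilbert square of $\PP^1\times\PP^1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hilbert scheme $S^{[n]}$ of $n$ points on a smooth projective surface $S$ is a smooth projective variety of dimension $2n$, and the Hilbert--Chow morphism $\rho_S\colon S^{[n]}\to S^{(n)}$ is a crepant resolution of the symmetric product (Section~\ref{section:hilb}). An isomorphism $S\to T$ of surfaces induces an isomorphism $S^{[n]}\to T^{[n]}$, and the isomorphisms obtained in this way are called \emph{natural} (\cite{Boi}).

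In this paper we deal with the converse: does $S^{[n]}$ determine $S$, and which isomorphisms between Hilbert schemes are natural? The surface is easily recovered from $S^{(n)}$, so the difficulty is that an abstract isomorphism has no reason to respect $\rho_S$. For K3 surfaces it often does not. Beauville found an involution of the Hilbert square of a quartic which moves the exceptional divisor (\cite{Bea2}), and Yoshioka found non-isomorphic K3 surfaces with isomorphic Hilbert schemes (\cite[Example~7.2]{Yos}).

Let us recall what is known over $\CC$. Boissi\`ere and Sarti proved that, for a K3 surface, an automorphism is natural exactly when it preserves the exceptional divisor (\cite{BS}). Belmans, Oberdieck and Rennemo answered both questions for weak Fano surfaces and for surfaces of general type (\cite{BOR}). Hayashi studied automorphisms for Enriques surfaces and for rational surfaces of positive anticanonical Iitaka dimension (\cite{Hay1,Hay2}). Bansal, Sarkar and Vats classified the surfaces whose Hilbert scheme has a non-natural automorphism \emph{preserving the exceptional divisor}; they removed this assumption in Kodaira dimension at least $1$, and they also studied the reconstruction question (\cite{BSV}). For an arbitrary blow-up of the plane or of a ruled surface, where neither the canonical class nor its opposite has any positivity, we know of no earlier answer to either question.

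We work over an algebraically closed field $k$ of characteristic different from $2$. Surfaces are smooth, projective and connected, and $n\geq2$. Our first result solves the reconstruction problem.

\begin{thmA}[Corollary~\ref{cor:torelli}]
Let $S$ and $T$ be surfaces such that $S^{[n]}\cong T^{[n]}$. If $S$ is not a K3 surface, then $S\cong T$.
\end{thmA}

For abelian surfaces this follows from the Albanese map. In all the other cases it follows from our second result, which says that the Hilbert--Chow morphism is intrinsic to the variety $S^{[n]}$.

\begin{thmB}[Theorem~\ref{thm:descent}]
Let $S$ be a surface which is neither K3 nor abelian, and let $\phi\colon S^{[n]}\to T^{[n]}$ be an isomorphism. Then there is a unique isomorphism $\bar\phi\colon S^{(n)}\to T^{(n)}$ such that
\[ \rho_T\circ\phi=\bar\phi\circ\rho_S. \]
In particular $\phi$ identifies the two exceptional divisors.
\end{thmB}

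Abelian surfaces really have to be excluded here, see Example~\ref{example:switch}. Theorem~B shows that, apart from K3 and abelian surfaces, the classification of \cite{BSV} accounts for all automorphisms. When the fundamental group is finite we obtain the following explicit statement, which applies to every rational surface and every Enriques surface.

\begin{thmC}[Corollary~\ref{cor:natural}]
Let $S$ be a surface with finite \'etale fundamental group which is not a K3 surface. Then every isomorphism $S^{[n]}\to T^{[n]}$ is natural, unless $S\cong\PP^1\times\PP^1$ and $n=2$. In that case $\Aut(S^{[2]})\cong\ZZ/2\ZZ\times\Aut(S)$.
\end{thmC}

Over $\CC$, the cases of Kodaira dimension at least $1$ overlap with \cite{BOR,BSV}. We include their proofs, which are short and also work in positive characteristic. We make no claim in characteristic $2$.

\subsection*{Outline of the proof}
The divisor classes coming from $S^{(n)}$ form a hyperplane $H$ in the space $\oN^1(S^{[n]})$ of numerical classes. Theorem~B amounts to recognising $H$ intrinsically, and we do this in three ways.

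First, the polar of the top intersection form with respect to a suitable class is a cubic form, whose restriction to a natural hyperplane is the cube of an equation of $H$ (Proposition~\ref{prop:cubic}). No positivity is required of the class. This settles rational surfaces with $K_S^2\neq0$, and non-minimal surfaces of non-negative Kodaira dimension.

Second, we consider the hypersurface $\{D^{2n}=0\}\subset\oN^1(S^{[n]})_\CC$ and its points of multiplicity at least $n$. For a K3 surface they form the Beauville--Bogomolov quadric, by \cite{Bea1,Fuj}. For Enriques surfaces and for rational surfaces with $K_S^2=0$ we show that, outside a subspace of dimension at most $2$, they all lie in $H$ (Proposition~\ref{prop:multiple points}).

Third, suppose that $S$ has a canonical fibration over a curve. We show that the exceptional divisor of a second Hilbert--Chow morphism is vertical, and we rule out all candidates but one by parity (Proposition~\ref{prop:vertical}). The same parity argument applies to minimal surfaces of general type.

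Once $\phi$ descends, we restrict it to the small diagonal of $S^{(n)}$. The use of the canonical map in positive Kodaira dimension, and the strategy of lifting from $S^{(n)}$ to a product in the proof of Theorem~C, follow \cite{BOR}.

\subsection*{Plan of the paper}
Section~\ref{section:preliminaries} fixes the notation and collects some elementary facts. Section~\ref{section:numerical} contains the two numerical characterisations of $H$, and Section~\ref{section:fibred} treats fibred surfaces. In Section~\ref{section:main} we go through the classification of surfaces and prove Theorems~A, B and~C.

\section{Preliminaries}\label{section:preliminaries}

We first recall the standard properties of Hilbert schemes of points. We then set up the notation for an isomorphism between two of them, and we describe the small diagonal.

\subsection{Divisors on Hilbert schemes of points}\label{section:hilb}

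For a projective variety $Y$, we let $\oN^1(Y)$ be the $\QQ$-vector space of $\QQ$-Cartier divisors modulo numerical equivalence $\equiv$.

Let $S$ be a surface and $\pi\colon S^n\to S^{(n)}$ the quotient by the symmetric group $\fS_n$. We refer to \cite{Fog1,Fog2,ES} for the following facts. The variety $S^{(n)}$ is normal and $\QQ$-factorial, $S^{[n]}$ is smooth and irreducible, and $\rho=\rho_S$ is an isomorphism over the reduced cycles. The fibre of $\rho$ over a cycle supported at $r$ points has dimension $n-r$. The non-reduced subschemes form a prime divisor $E$, and
\[ E\equiv2\delta,\qquad \delta:=-c_1(\cO_S^{[n]}). \]

Let $U\subset S^{(n)}$ be the open set of cycles supported at $n-1$ or more points, whose complement has codimension at least $4$, and let $\Sigma\subset U$ be the locus of non-reduced cycles. Then $\rho^{-1}(U)$ is the quotient by $\fS_n$ of the blow-up of $\pi^{-1}(U)$ along the diagonals. The morphism
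\[ j\colon S^{n-1}\longrightarrow S^{(n)},\qquad (x_1,\dots,x_{n-1})\longmapsto 2x_1+x_2+\dots+x_{n-1} \]
is \'etale of degree $(n-2)!$ over $\Sigma$. Over $\Sigma$, the divisor $E$ is the $\PP^1$-bundle of tangent lines at the double point. We denote by $\ell$ a general fibre of this bundle, so that $\delta\cdot\ell=-1$.

For a divisor $\alpha$ on $S$, we let $\mu(\alpha)$ be the divisor on $S^{(n)}$ such that $\pi^*\mu(\alpha)=\sum_i\pr_i^*\alpha$, and we use the same symbol for its pull-back to $S^{[n]}$. If $\Gamma$ is an irreducible curve, $\mu(\Gamma)$ is the prime divisor of subschemes meeting $\Gamma$. The description of $\rho^{-1}(U)$ gives $K_{S^{[n]}}\equiv\mu(K_S)$. Since $E$ is the only exceptional divisor, we have
\[ \oN^1(S^{[n]})=H\oplus\QQ\delta,\qquad H:=\rho^*\oN^1(S^{(n)})=\ell^\perp. \]
Finally, by the theorem of the cube and the description of divisorial correspondences, every $D\in\oN^1(S^{(n)})$ satisfies
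\begin{equation}\label{eqn:kunneth}
\pi^*D\equiv\textstyle\sum_i\pr_i^*\alpha+\omega,
\end{equation}
where $\alpha\in\oN^1(S)$ and $\omega$ is pulled back from $\Alb(S)^n$. In particular, if $\Alb(S)=0$, then $\mu\colon\oN^1(S)\to H$ is an isomorphism.

\begin{lemma}\label{lemma:delta}
Put $c=1/(2\,(n-2)!)$. For classes $D_i\in\oN^1(S^{(n)})$ we have
\begin{align*}
\delta\cdot D_1\cdots D_{2n-1}&=0,\\
\delta^2\cdot D_1\cdots D_{2n-2}&=-c\,j^*D_1\cdots j^*D_{2n-2},\\
\delta^3\cdot D_1\cdots D_{2n-3}&=c\,\pr_1^*K_S\cdot j^*D_1\cdots j^*D_{2n-3}.
\end{align*}
\end{lemma}

\begin{proof}
For $m\leq3$, the class $\rho_*\delta^m$ in the rational Chow group of $S^{(n)}$ is determined by its restriction to $U$. Let $\xi=c_1(\cO(1))$ on the bundle of tangent lines. Over $\Sigma$ we have $\delta|_E=-\xi$ up to torsion, so that $\delta^m$ is the push-forward from $E$ of $\frac12(-\xi)^{m-1}$. The push-forwards of $1$, $\xi$ and $\xi^2$ to $\Sigma$ are $0$, $1$ and the canonical class of $S$ at the double point. The formulae follow by pulling back along $j$.
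\end{proof}

\subsection{Two Hilbert schemes on the same variety}\label{section:two}

Let $\phi\colon S^{[n]}\to T^{[n]}$ be an isomorphism. Throughout the paper we use $\phi$ to identify both sides with a single variety $X$. The symbols $\rho,E,\delta,\ell,\mu,H$ refer to $S$, and $\rho',E',\delta',\ell',\mu',H'$ refer to $T$. We will repeatedly use that
\begin{equation}\label{eqn:basic}
E'\equiv2\delta',\qquad E'\cdot\ell'=-2,\qquad K_X\cdot\ell'=0,
\end{equation}
where $\delta'$ is the class of a line bundle.

\begin{defn}
We say that $\phi$ \emph{descends} if there is an isomorphism $\bar\phi\colon S^{(n)}\to T^{(n)}$ such that $\rho'=\bar\phi\circ\rho$.
\end{defn}

\begin{lemma}\label{lemma:criterion}
If $H=H'$, or if $\rho$ contracts $\ell'$, then $\phi$ descends.
\end{lemma}

\begin{proof}
If $\rho$ contracts $\ell'$, then $H\subset(\ell')^\perp=H'$, and so $H=H'$. A curve is contracted by $\rho$ if and only if it is orthogonal to $H$. Hence $H=H'$ implies that $\rho$ and $\rho'$ contract the same curves. Since both are birational morphisms onto normal varieties, the rigidity lemma applies.
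\end{proof}

\begin{lemma}\label{lemma:parity}
If $E'=\mu(\Gamma)$ for an irreducible curve $\Gamma\subset S$, then $\Gamma^2$ is divisible by $4$.
\end{lemma}

\begin{proof}
Fix distinct points $x_2,\dots,x_n$, and resolve the rational map $x\mapsto\{x,x_2,\dots,x_n\}$ by a birational morphism $b\colon\widehat S\to S$ and a morphism $g\colon\widehat S\to X$. Then $b^*\Gamma\equiv g^*\mu(\Gamma)\equiv2g^*\delta'$, so $\Gamma^2=4(g^*\delta')^2$.
\end{proof}

\begin{lemma}\label{lemma:types}
The surfaces $S$ and $T$ are related as follows.
\begin{enumerate}
\item $\Alb(S)\cong\Alb(X)\cong\Alb(T)$.
\item $\kappa(S)=-\infty$ if and only if $\kappa(T)=-\infty$.
\item $K_S$ is nef if and only if $K_T$ is nef, and in this case $\kappa(S)=\kappa(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism from $X$ to an abelian variety gives a symmetric rational map on $S^n$. This map is a morphism, and up to translation it has the form $\sum_ia(x_i)$ for a morphism $a$ on $S$. Conversely, every such map defines a morphism on $X$. This proves (1).

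If $\kappa(S)=-\infty$, then $S$ is covered by curves $\Gamma$ with $K_S\cdot\Gamma<0$, and $X$ is covered by the $K_X$-negative curves $\Gamma+x_2+\dots+x_n$. If $\kappa(T)\geq0$, then $K_X\equiv\mu'(K_T)$ is numerically equivalent to an effective $\QQ$-divisor. These two properties exclude each other, which gives (2).

The same curves, with $\Gamma$ arbitrary, show that $K_X$ is nef (resp.\ numerically trivial) if and only if $K_S$ is. Moreover $K_X^{2n}$ is a positive multiple of $(K_S^2)^n$. This proves (3).
\end{proof}

\subsection{The small diagonal}

The \emph{small diagonal} of $S^{(n)}$ is the set of cycles of the form $nx$, with its reduced structure. If the characteristic divides $n$ it is only a Frobenius twist of $S$, but this does no harm.

\begin{lemma}\label{lemma:diagonal}
If $\phi$ descends, there is a unique isomorphism $\phi_0\colon S\to T$ such that $\bar\phi(nx)=n\phi_0(x)$ for every $x\in S$.
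\end{lemma}

\begin{proof}
The small diagonal is the locus over which the fibres of $\rho$ have dimension $n-1$. Hence $\bar\phi$ restricts to an isomorphism between the small diagonals.

Write $n=m\nu$, where $\nu$ is the largest power of the characteristic dividing $n$, and $\nu=1$ in characteristic $0$. Let $\operatorname{Spec}A\subset S$ be an affine open set. As $k$ is infinite, $(A^{\otimes n})^{\fS_n}$ is spanned by the tensors $a^{\otimes n}$. Its image in $A$ is therefore spanned by the elements $(a^m)^\nu$. The $m$-th powers span $A$, as one sees from the coefficient of $\lambda$ in $(1+\lambda a)^m$. So this image is the subring $A^\nu$ of $\nu$-th powers, and the small diagonal is the ringed space $(S,\cO_S^\nu)$. Taking $\nu$-th roots turns the $k$-isomorphism $(S,\cO_S^\nu)\to(T,\cO_T^\nu)$ into the required $k$-isomorphism $\phi_0$.
\end{proof}

\section{The top intersection form}\label{section:numerical}

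The aim of this section is to recover the hyperplane $H$ from intersection numbers of divisors on $X$.

\subsection{A polar cubic}

By a rational curve we mean an irreducible curve whose normalisation is $\PP^1$.

\begin{prop}\label{prop:cubic}
Let $\gamma$ be a $\QQ$-linear combination of rational curves on $S$ such that $\gamma^2\neq0$ and $\gamma\cdot K_S\neq0$. Put $M=\mu(\gamma)$. Then
\[ H=\QQ M\oplus\{D\in\oN^1(X)\mid M^{2n-1}\cdot D=0,\ M^{2n-3}\cdot D^3=0\}. \]
\end{prop}

\begin{proof}
For $D_0\in H$ and a curve $\Gamma\subset S$, let $d_\Gamma(D_0)$ be the degree of $\pi^*D_0$ on $\Gamma\times\{\mathrm{pt}\}$. Extend this linearly to define $d_\gamma(D_0)$.

\begin{claim}
Let $g\colon S^r\to S^{(n)}$ be a morphism of the form $(x_i)\mapsto\sum m_ix_i$, and let $a<2r$ be odd. If $d_\gamma(D_0)=0$, then $(g^*M)^a\cdot(g^*D_0)^{2r-a}=0$.
\end{claim}

We have $g^*M=\sum m_i\pr_i^*\gamma$. Since $a$ is odd, each non-zero monomial of $(g^*M)^a$ contains some $\pr_i^*\gamma$ with exponent exactly one. Such a monomial has the form $\gamma\times Z$ on $S\times Y$, where $S$ is the $i$-th factor and $Z$ is a cycle class on $Y=S^{r-1}$.

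Let $\PP^1\to\Gamma$ be the normalisation of a component of $\gamma$. The pull-back of $g^*D_0$ to $\PP^1\times Y$ is numerically $b_\Gamma[\mathrm{pt}]+D_Y$. Here $D_Y$ is the class of the restriction to $\{s\}\times Y$, which depends neither on $s\in S$ nor on $\Gamma$. Moreover $b_\Gamma=m_id_\Gamma(D_0)$, because the diagonal of $(\PP^1)^{m_i}$ is equivalent to the sum of the axes. Summing over the components of $\gamma$ we find
\[ (\gamma\times Z)\cdot(g^*D_0)^{2r-a}=(2r-a)\,m_i\,d_\gamma(D_0)\,\big(Z\cdot D_Y^{2r-a-1}\big), \]
which proves the claim.

Now write $D=D_0+t\delta$ with $D_0\in H$. By Lemma~\ref{lemma:delta},
\[ M^{2n-1}\cdot D=M^{2n-1}\cdot D_0=c_1(\gamma^2)^{n-1}d_\gamma(D_0) \]
for a constant $c_1>0$. Suppose that this vanishes. The claim for $g=\pi$ gives $M^{2n-3}\cdot D_0^3=0$. The claim for $g=j$ and Lemma~\ref{lemma:delta} give $M^{2n-3}\cdot D_0\cdot\delta^2=0$. Using Lemma~\ref{lemma:delta} for the two remaining terms, we get
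\[ M^{2n-3}\cdot D^3=t^3M^{2n-3}\cdot\delta^3=c_2\,t^3(\gamma\cdot K_S)(\gamma^2)^{n-2} \]
for a constant $c_2>0$. This is zero if and only if $t=0$. Hence the set in the statement is $\{D\in H\mid M^{2n-1}\cdot D=0\}$, and the conclusion follows from $M^{2n}\neq0$.
\end{proof}

\begin{cor}\label{cor:cubic}
The isomorphism $\phi$ descends in each of the following cases:
\begin{enumerate}
\item $S$ is rational and $K_S^2\neq0$;
\item $\kappa(S)\geq0$ and $S$ is not minimal.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:criterion}, it is enough to find $\gamma$ on $S$ and $\gamma'$ on $T$ as in Proposition~\ref{prop:cubic} such that $\mu(\gamma)\equiv\mu'(\gamma')$.

In the first case, $T$ is rational by Lemma~\ref{lemma:types}, and $K_T^2\neq0$ because $K_X^{2n}\neq0$. The Picard group of a rational surface is generated by rational curves, so we can take $\gamma=K_S$ and $\gamma'=K_T$.

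In the second case, $T$ is also non-minimal with $\kappa(T)\geq0$. Let $b\colon S\to S_0$ be the morphism to the minimal model, and write $K_S=P+\gamma$, where $P=b^*K_{S_0}$ is nef and $\gamma$ is effective and exceptional. The components of $\gamma$ are rational, and $\gamma^2=\gamma\cdot K_S$ is minus the number of blow-ups. Write $K_T=P'+\gamma'$ in the same way, and put $B=\mu'(\gamma')-\mu(\gamma)$.

Consider the birational morphism $h\colon X\to S_0^{(n)}$. The class $-B\equiv\mu'(P')-\mu(P)$ is $h$-nef. The divisor $h_*B$ is effective, since $\mu(\gamma)$ is $h$-exceptional. By the negativity lemma (\cite[Lemma~3.39]{KM}), $B$ is effective. By symmetry so is $-B$, and hence $B=0$.
\end{proof}

\subsection{Points of multiplicity $n$}

In this subsection $S$ is an Enriques surface or a rational surface with $K_S^2=0$. Thus $\Alb(S)=0$, $\dim\oN^1(S)=10$, $K_S^2=0$ and $c_2(S)=12$. Every class in $\oN^1(X)_\CC$ can be written uniquely as $D=\mu(\alpha)+t\delta$, and we put
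\[ V(D)=D^{2n},\qquad y=\alpha\cdot K_S,\qquad u=\alpha^2-2(n-1)t^2. \]

\begin{lemma}\label{lemma:volume}
There are polynomials $r_i\in\QQ[y,t]$ such that
\[ V=\frac{(2n)!}{2^nn!}\big(u^n+r_2u^{n-2}+r_3u^{n-3}+\dots+r_n\big),\qquad r_2=\frac{n(n-1)}3\,t^3(2y-3t). \]
\end{lemma}

\begin{proof}
We may assume that $k=\CC$. Indeed, in positive characteristic $S$ has a projective lift to characteristic $0$: this is clear for rational surfaces, and it is proved in \cite{Lie} for Enriques surfaces. Specialisation is an isometry between the $10$-dimensional spaces $\oN^1$, and intersection numbers are constant on the relative Hilbert scheme.

For the moment, let $S$ be any complex surface and put $V_n=(\mu(\alpha)+t\delta)^{2n}$. We apply \cite[Theorem~4.2]{EGL} to the multiplicative class $\exp(c_1)$ of the tautological bundle of a line bundle with class $\alpha$. The first Chern class of this bundle is $\mu(\alpha)-\delta$. By homogeneity, we obtain constants $a_m,b_m,e_m,f_m$, independent of $S$ and $\alpha$, such that
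\begin{gather*}
\sum_{n\geq0}\frac{V_n}{(2n)!}z^n=\exp\Big(\sum_{m\geq1}w_mz^m\Big),\\
w_m=a_mt^{2m-2}\alpha^2+b_mt^{2m-1}y+\big(e_mK_S^2+f_mc_2(S)\big)t^{2m}.
\end{gather*}
We have $V_1=\alpha^2$. On the blow-up of $S\times S$ along the diagonal, which is a double cover of $S^{[2]}$, the class $\delta$ pulls back to the exceptional divisor. This gives
\[ V_2=3(\alpha^2)^2-12t^2\alpha^2+4t^3y+\tfrac12\big(c_2(S)-K_S^2\big)t^4. \]
Therefore
\[ w_1=\tfrac12\alpha^2,\qquad w_2=-\tfrac12t^2\alpha^2+\tfrac16t^3y+\tfrac1{48}\big(c_2(S)-K_S^2\big)t^4. \]

Regard the coefficient of $z^n$ as a polynomial in the variable $\alpha^2$. Its terms of degree at least $n-2$ come from $w_1^n$, $w_1^{n-2}w_2$, $w_1^{n-3}w_3$ and $w_1^{n-4}w_2^2$. The last two contribute only a universal multiple of $t^4(\alpha^2)^{n-2}$. Substituting $\alpha^2=u+2(n-1)t^2$, we find
\[ \frac{2^nn!}{(2n)!}V_n=u^n+\frac{n(n-1)}{12}\,t^3\Big(8y+\big(c_2(S)-K_S^2+\lambda_n\big)t\Big)u^{n-2}+\cdots, \]
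where $\lambda_n$ depends only on $n$, and the dots have degree at most $n-3$ in $u$. For a K3 surface, $u$ is the Beauville--Bogomolov form, and $V_n$ is proportional to $u^n$ by the Fujiki relation (\cite{Bea1,Fuj}). Hence $\lambda_n=-24$. It remains to set $c_2(S)=12$ and $K_S^2=0$.
\end{proof}

\begin{prop}\label{prop:multiple points}
If $V$ vanishes to order at least $n$ at $D=\mu(\alpha)+t\delta$, then $t=0$ or $\alpha\in\CC K_S$.
\end{prop}

\begin{proof}
Let $R=u^n+r_2u^{n-2}+\dots+r_n$, and suppose that $\alpha\notin\CC K_S$. Note that
\[ \partial_u^{n-1}R=n!\,u,\qquad\partial_u^{n-2}R=\tfrac12n!\,u^2+(n-2)!\,r_2. \]

If $S$ is rational, then $\alpha$ and $K_S$ are linearly independent, so $(u,y,t)\colon\oN^1(X)_\CC\to\CC^3$ is a submersion at $D$. Hence $R$ vanishes to order at least $n$ at the image of $D$. In particular $\partial_y\partial_u^{n-2}R=0$ there, which means that $t^3=0$.

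If $S$ is an Enriques surface, then $y$ is identically zero and $(u,t)$ is a submersion at $D$. Both of the displayed derivatives vanish at the image of $D$. So $u=0$ and $r_2=-n(n-1)t^4=0$.
\end{proof}

\begin{cor}\label{cor:rank ten}
If $S$ is an Enriques surface or a rational surface with $K_S^2=0$, then $\phi$ descends.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:types} we have $\Alb(T)=0$, so that $H'=\mu'(\oN^1(T))$ and $\dim\oN^1(T)=10$. The set
\[ Q'=\{\mu'(\beta)\mid\beta\in\oN^1(T)_\CC,\ \beta^2=0\} \]
is an irreducible quadric cone which spans $H'_\CC$.

If $\beta^2=0$, then $(\sum_i\pr_i^*\beta)^{n+1}$ is numerically trivial on $T^n$, because each of its monomials contains a factor $\pr_i^*\beta^2$. By the projection formula, $\mu'(\beta)^{n+1}$ is numerically trivial on $X$. Hence all the derivatives of $V$ of order at most $n-1$ vanish along $Q'$.

By Proposition~\ref{prop:multiple points}, $Q'$ is contained in the union of $H_\CC$ and the span of $\mu(K_S)$ and $\delta$. Being irreducible and spanning a space of dimension $10$, it is contained in $H_\CC$. Therefore $H'=H$, and Lemma~\ref{lemma:criterion} applies.
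\end{proof}

\section{Fibred surfaces}\label{section:fibred}

In this section we show that $\phi$ descends as soon as it respects fibrations of $S$ and $T$ over curves. We then show that it always respects the Albanese fibrations.

By a \emph{fibration} we mean a morphism $f\colon S\to C$ onto a smooth curve with $f_*\cO_S=\cO_C$. All but finitely many of its fibres are integral (\cite[Corollary~7.3]{Bad}). It induces a morphism
\[ p=f^{(n)}\circ\rho\colon X\longrightarrow C^{(n)}. \]
The subschemes supported at $r$ points of a given curve form a family of dimension at most $r+(n-r)$. So all the fibres of $p$ have pure dimension $n$, and $p$ is flat. If $F$ is a fibre of $f$, then $\mu(F)$ is the pull-back of an ample class on $C^{(n)}$. For a fibration $f'\colon T\to C'$ we use the notation $p'$ and $F'$.

\subsection{Vertical divisors}

\begin{prop}\label{prop:vertical}
Let $f\colon S\to C$ and $f'\colon T\to C'$ be fibrations. If $p$ is constant on every irreducible component of every fibre of $p'$, then $\phi$ descends.
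\end{prop}

\begin{proof}
The curve $\ell'$ is contracted by $p'$, and hence by $p$. The image $p'(E')$ is the big diagonal of $C'^{(n)}$, so $Z=p(E')$ has dimension at most $n-1$. As $p$ is flat, $Z$ is a prime divisor, and every component of $p^{-1}(Z)$ dominates it. Since $\ell'$ is general, $z=p(\ell')$ is a general point of $Z$.

\emph{Step 1: $Z$ is the big diagonal.} Suppose that it is not. Then $z=c_1+\dots+c_n$ with distinct points $c_i$, and $p^{-1}(z)=F_1\times\dots\times F_n$, where $F_i=f^{-1}(c_i)$.

If all the $F_i$ are irreducible, then $p^{-1}(Z)$ is irreducible. So a positive multiple of $E'$ equals $p^*Z$, and $E'\cdot\ell'=0$, contradicting (\ref{eqn:basic}).

Otherwise $Z=c_1+C^{(n-1)}$ for a fixed point $c_1$, and $E'=\mu(\Gamma)$ for a component $\Gamma$ of $F_1$. The curve $\ell'$ lies in $\Gamma\times F_2\times\dots\times F_n$. If $m$ is its degree over $\Gamma$, then $-2=E'\cdot\ell'=m\Gamma^2$, contradicting Lemma~\ref{lemma:parity}.

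\emph{Step 2: $E'=E$.} The preimage of the big diagonal has two components. One is $E$. The other is the closure $G$ of the set of reduced subschemes having two points in the same fibre of $f$.

The pull-back of $G$ to the blow-up of $\pi^{-1}(U)$ is the sum of the strict transforms of the divisors $\{f(x_a)=f(x_b)\}$. Only one of these divisors passes through a general point of the diagonal $\{x_1=x_2\}$. It contains this diagonal and is smooth at its general point, because $f$ is generically smooth. Hence $G\cdot\ell=1$. Since $E'\cdot\ell$ is even by (\ref{eqn:basic}), we have $E'\neq G$.

\emph{Step 3: $\rho$ contracts $\ell'$.} The curve $\ell'\subset E$ lies over a general point of the big diagonal, so $\rho(\ell')\subset\Sigma$. As $j$ is \'etale over $\Sigma$, the map $\ell'\to\Sigma$ lifts to a morphism
\[ (g_1,\dots,g_{n-1})\colon\ell'\cong\PP^1\longrightarrow S^{n-1}. \]
Near $\ell'$, the divisor $E=E'$ is a $\PP^1$-bundle with fibre $\ell'$, so $T_E|_{\ell'}$ is globally generated. Since $E$ is smooth over $\Sigma$, each $g_i^*T_S$ is a quotient of this bundle, and so is globally generated. On the other hand,
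\[ 2\deg g_1^*T_S+\textstyle\sum_{i\geq2}\deg g_i^*T_S=-K_X\cdot\ell'=0. \]
Hence every $g_i^*T_S$ is trivial. Suppose that $g_i$ is not constant, and let $h\colon\PP^1\to S$ be the normalisation of its image. Then $h^*T_S$ is trivial too, and it receives the non-zero map $dh$ from $\cO(2)$, which is absurd. So all the $g_i$ are constant, and we conclude by Lemma~\ref{lemma:criterion}.
\end{proof}

\subsection{The Albanese fibration}

When $n$ exceeds the genus of $C$, the morphism $p$ is not determined by the Albanese map of $X$. The symmetry between the $n$ points makes up for this.

\begin{cor}\label{cor:albanese}
If the Albanese images of both $S$ and $T$ are curves, then $\phi$ descends.
\end{cor}

\begin{proof}
Let $f\colon S\to C$ and $f'\colon T\to C'$ be given by the Stein factorisations of the Albanese maps. Put $\eta=\mu(F)$, and let $P=F_1'\times\dots\times F_n'$ be a general fibre of $p'$.

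The variety $P$ is contracted by the Albanese map of $X$. Hence $p(P)$ lies in a fibre of $C^{(n)}\to\Pic^n(C)$. Since $C$ has positive genus, $\dim p(P)<n$, and so $(\eta|_P)^n=0$.

Write $\eta=D_0+t\delta'$ with $D_0\in H'$. As $P$ is disjoint from $E'$, formula (\ref{eqn:kunneth}) for $T$ shows that $\eta|_P\equiv d\sum_i\pr_i^*[\mathrm{pt}]$ for a single number $d$. Then $n!\,d^n=0$, and so $\eta|_P\equiv0$.

Let $A$ be an ample class on $X$. As $p'$ is flat, $\eta\cdot A^{n-1}$ has degree $0$ on every fibre of $p'$. Since $\eta$ is nef, it has degree $0$ on every component $W$ of every fibre. But $\eta$ is the pull-back of an ample class under $p$, so $p(W)$ is a point. Now apply Proposition~\ref{prop:vertical}.
\end{proof}

\section{Isomorphisms of Hilbert schemes}\label{section:main}

In Section~\ref{section:kernel} we determine the automorphisms of $S^{(n)}$ which are trivial on the small diagonal, when the fundamental group is finite. In Section~\ref{section:results} we put everything together.

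\subsection{Automorphisms fixing the small diagonal}\label{section:kernel}

If $S=\PP^1\times\PP^1$, the exchange of the two second coordinates is an involution of $S\times S$ which preserves the diagonal and commutes with $\fS_2$. It therefore induces involutions of $S^{(2)}$ and of $S^{[2]}$, both of which we denote by $\iota$. This is the non-natural automorphism found in \cite{BOR}.

\begin{prop}\label{prop:kernel}
Let $S$ be a surface with finite \'etale fundamental group. Let $\psi$ be an automorphism of $S^{(n)}$ which preserves the set of reduced cycles and fixes every point of the small diagonal. Then either $\psi$ is the identity, or $S\cong\PP^1\times\PP^1$, $n=2$ and $\psi=\iota$.
\end{prop}

\begin{proof}
Let $v\colon Y\to S$ be the universal \'etale cover. The morphism $Y^n\to S^{(n)}$ is \'etale over the set of reduced cycles. The preimage of this set has complement of codimension $2$ in $Y^n$, so it is simply connected by purity. Hence $\psi$ lifts to this preimage. The lift extends to an automorphism $\widetilde\psi$ of $Y^n$, which is the normalisation of $S^{(n)}$ in the function field of $Y^n$.

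Let $L$ be a very ample line bundle on $Y$, and put $h_a=\pr_a\circ\widetilde\psi$. Since $\Alb(Y)=0$, we have $h_a^*L=L_1\boxtimes\dots\boxtimes L_n$ with globally generated $L_i$. By the K\"unneth formula, $h_a$ is the product of the morphisms
\[ Y\longrightarrow Z_i=\operatorname{Proj}\textstyle\bigoplus_m\operatorname{H}^0(Y,L_i^m), \]
and in particular $Y\cong Z_1\times\dots\times Z_n$.

Suppose that $Y$ is not a product of two curves. Then all but one of the $Z_i$ are points. Hence $h_a=g_a\circ\pr_{\sigma(a)}$ with $g_a\in\Aut(Y)$, and $\sigma$ is a permutation because $\widetilde\psi$ is injective. Evaluating at $(y,\dots,y)$ gives $\sum_av(g_a(y))=n\,v(y)$. So $v\circ g_a=v$ for every $a$, and $\psi$ is the identity.

Suppose now that $Y$ is a product of two curves. Then $Y=\PP^1\times\PP^1$, and $S=Y$ because $\chi(\cO_Y)=1$. The argument above, applied to the $2n$ factors $\PP^1$, shows that each coordinate of $\widetilde\psi$ depends on a single coordinate of $(\PP^1)^{2n}$. Moreover $\widetilde\psi$ fixes the diagonal of $S^n$ pointwise. It follows that $\widetilde\psi$ permutes the first coordinates by some $\sigma\in\fS_n$ and the second coordinates by some $\tau\in\fS_n$. As $\widetilde\psi$ normalises the diagonal subgroup of $\fS_n\times\fS_n$, the element $\sigma^{-1}\tau$ is central. If it is trivial, then so is $\psi$. Otherwise $n=2$ and $\psi=\iota$.
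\end{proof}

\subsection{The main results}\label{section:results}

\begin{thm}\label{thm:descent}
If $S$ is neither a K3 surface nor an abelian surface, then every isomorphism $\phi\colon S^{[n]}\to T^{[n]}$ descends.
\end{thm}

\begin{proof}
We go through the classification of surfaces (\cite{BM,Bad}), using Lemma~\ref{lemma:types} to determine the type of $T$.

\emph{Case 1: $\kappa(S)=-\infty$.} If $S$ is rational, we apply Corollary~\ref{cor:cubic} when $K_S^2\neq0$ and Corollary~\ref{cor:rank ten} when $K_S^2=0$. Otherwise both $S$ and $T$ are birationally ruled over curves of positive genus, and we apply Corollary~\ref{cor:albanese}.

\emph{Case 2: $\kappa(S)\geq0$ and $S$ is not minimal.} This is covered by Corollary~\ref{cor:cubic}.

\emph{Case 3: $S$ is minimal and $\kappa(S)=0$.} Enriques surfaces are covered by Corollary~\ref{cor:rank ten}. Otherwise $S$ is bielliptic or quasi-bielliptic. Then $\Alb(S)\cong\Alb(T)$ has dimension $1$, and we apply Corollary~\ref{cor:albanese}.

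\emph{Case 4: $S$ is minimal and $\kappa(S)=1$.} The same holds for $T$. Let $f$ and $f'$ be the two Iitaka fibrations. By the canonical bundle formula, $K_S$ and $K_T$ are numerically positive multiples of $F$ and $F'$. Hence $\mu(F)$ and $\mu'(F')$ are both positive multiples of $K_X$, so that $p$ and $p'$ contract the same curves. We apply Proposition~\ref{prop:vertical}.

\emph{Case 5: $S$ is minimal and $\kappa(S)=2$.} Let $S_{\mathrm{can}}$ be the canonical model. The birational morphism $h\colon X\to S_{\mathrm{can}}^{(n)}$ contracts exactly the $K_X$-trivial curves. So it contracts $\ell'$, and $E'$ is $h$-exceptional. The exceptional divisors of $h$ are $E$ and the divisors $\mu(\Gamma)$, where $\Gamma$ is a $(-2)$-curve. By Lemma~\ref{lemma:parity} we get $E'=E$. The fibre of $h$ through a general point of $E$ is a fibre of $\rho$. Hence $\rho$ contracts $\ell'$, and we apply Lemma~\ref{lemma:criterion}.
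\end{proof}

\begin{cor}\label{cor:torelli}
If $S^{[n]}\cong T^{[n]}$ and $S$ is not a K3 surface, then $S\cong T$.
\end{cor}

\begin{proof}
If $S$ is not abelian, combine Theorem~\ref{thm:descent} with Lemma~\ref{lemma:diagonal}. If $S$ is abelian, then by Lemma~\ref{lemma:types} the surface $T$ is minimal, $\kappa(T)=0$ and $\Alb(T)\cong S$. So $T$ is abelian, and $T\cong\Alb(T)\cong S$.
\end{proof}

When $S$ is neither K3 nor abelian, restriction to the small diagonal therefore defines a group homomorphism
\[ \Aut(S^{[n]})\longrightarrow\Aut(S),\qquad\phi\longmapsto\phi_0, \]
of which the natural automorphisms give a section.

\begin{cor}\label{cor:natural}
Let $S$ be a surface with finite \'etale fundamental group which is not a K3 surface. Then every isomorphism $\phi\colon S^{[n]}\to T^{[n]}$ is natural, unless $S\cong\PP^1\times\PP^1$ and $n=2$. In that case $\Aut(S^{[2]})=\langle\iota\rangle\times\Aut(S)$.
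\end{cor}

\begin{proof}
The surface $S$ is not abelian, so $\phi$ descends by Theorem~\ref{thm:descent}. Let $\phi_0$ be as in Lemma~\ref{lemma:diagonal}. Then $(\phi_0^{[n]})^{-1}\circ\phi$ induces an automorphism of $S^{(n)}$ which fixes the small diagonal pointwise. It also preserves the reduced cycles, since these are the points over which $\rho$ has finite fibres. By Proposition~\ref{prop:kernel}, it is the identity or $\iota$. In the exceptional case, the kernel of the split surjection $\phi\mapsto\phi_0$ is $\langle\iota\rangle$, which is central because it has order $2$.
\end{proof}

We conclude with an example, based on the classical switch involution of a Kummer surface, which shows that Theorem~\ref{thm:descent} fails for abelian surfaces.

\begin{example}\label{example:switch}
Let $A$ be the Jacobian of a complex curve of genus $2$, and let $Y\subset A^{[2]}$ be its Kummer surface, that is, the fibre of the sum map over $0$. Translation of subschemes gives an isomorphism $A^{[2]}\cong(A\times Y)/A[2]$. Under it, $E$ is the image of the product of $A$ with the sixteen exceptional curves of $Y$.

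The surface $Y$ is an intersection of three diagonal quadrics in $\PP^5$, and the group $(\ZZ/2\ZZ)^5$ of sign changes acts on it. The even sign changes form the group $A[2]$, while an odd one $s$ exchanges the sixteen exceptional curves with the sixteen tropes (see \cite[Section~10.3]{Dol}). Since $s$ commutes with $A[2]$, the map $\operatorname{id}\times s$ induces an automorphism of $A^{[2]}$, and this automorphism does not preserve $E$.
\end{example}

\end{document}
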